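\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\subsection}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf
(\arabic{section}\alph{subsection}) #1.}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\homA}{\mathit{hom}_A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Lagrangian homology spheres in $(A_m)$ Milnor fibres\\ via generalized eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Seidel's theorem that a Spin Lagrangian rational homology
sphere in an $(A_m)$ Milnor fibre has primitive homology class, and of its companion
statements. Starting from the standard description of the Fukaya category, the proof
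is finite-dimensional linear algebra. It needs neither a classification of spherical
objects nor a theory of group actions up to homotopy. The same idea proves the general
equivariance theorem for rigid dg modules, under weaker hypotheses.
\end{abstract}

\section{Introduction}

\subsection{Lagrangian spheres}
For $m \geq 1$ and $n \geq 2$, let
\begin{equation}
Q_m^n = \{x_1^2 + \cdots + x_n^2 + y^{m+1} = 1\} \subset \C^{n+1},
\end{equation}
with the symplectic form inherited from $\C^{n+1}$. This manifold contains a chain of
Lagrangian spheres $V_1,\dots,V_m$, in which neighbours meet transversally in one point
and all other pairs are disjoint \cite{ks}. Their classes form a basis of
$H_n(Q_m^n;\Z)$. Our aim is a simple proof of the main result of \cite{seidel12}:

\begin{theorem}[Seidel] \label{th:primitive}
The class in $H_n(Q_m^n;\Z)$ of a {\em Spin} Lagrangian rational homology sphere is
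primitive. That is, no prime divides it, and in particular it is nonzero.
\end{theorem}

The other geometric results of that paper come out of the same computation.

\begin{theorem}[Seidel] \label{th:intersect}
Two {\em Spin} Lagrangian rational homology spheres in $Q_m^n$ whose classes agree
modulo $2$ must intersect.
\end{theorem}

\begin{theorem}[Seidel] \label{th:local}
Let $L \subset Q_m^n$ be a closed {\em Spin} Lagrangian submanifold, and $\rho$ a flat
complex vector bundle of rank $r$ on it.

(i) If $L$ is a rational homology sphere and $r = 1$, then $H^*(L;\rho) \neq 0$.

(ii) If $H^*(L;\mathit{End}(\rho)) \cong H^*(S^n;\C)$, then $r = 1$.
\end{theorem}

As noted in \cite{seidel12}, only odd $n$ presents any difficulty. For even $n$, the
intersection form multiplied by $\epsilon = (-1)^{n(n+1)/2}$ is an even symmetric form,
for which a Lagrangian rational homology sphere has square $\chi(L) = 2$. This gives
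Theorem \ref{th:primitive}. In any even lattice,
\begin{equation} \label{eq:lattice}
\langle u_0,u_0 \rangle = \langle u_1,u_1 \rangle = 2, \quad u_0 \equiv u_1 \bmod 2
\quad \Longrightarrow \quad \langle u_0,u_1 \rangle \neq 0,
\end{equation}
because the square of $u_0-u_1$ equals $4 - 2\langle u_0,u_1\rangle$ and is divisible
by $8$. This gives Theorem \ref{th:intersect}. In Theorem \ref{th:local}, taking Euler
characteristics yields $\chi(H^*(L;\rho)) = 2$ in (i), and $r^2\chi(L) = 2$ in (ii).

For odd $n$, the case $m = 2$ is due to Abouzaid and Smith \cite{as}. The general proof
in \cite{seidel12} regards $L$ as a dg module $M$ over a graded algebra $A$, and then
takes two substantial steps. It first makes $M$ equivariant for $\C^*$, which allows one
to transfer the problem to $n = 2$. It then applies the classification of spherical
objects by Ishii, Ueda and Uehara \cite{iuu}, of which shorter proofs are now available
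\cite{bdl,hw}.

Seidel's later work replaces classification by $q$-intersection numbers, which go back
to \cite{ks,ss}. The version in \cite{seidel15} (see also \cite[Lectures 13--16]{lectures})
still rests on the equivariance theorem. The infinitesimal version in \cite{seidel14}
uses dilations and new Floer-theoretic operations instead, and recovers a large part of
Theorem \ref{th:primitive}. The idea of detecting an odd-dimensional sphere by its
$q$-selfintersection number $1-q$ comes from these sources. Our Section \ref{sec:proofs}
follows it, and we claim no novelty for that part.

The simplification lies in how the variable $q$ is obtained. The module $M$ can be taken
to be finite-dimensional. Its differential $d$ is itself a closed $A$-linear endomorphism
of degree $1$. Since $H^1(L;\C) = 0$, we can write $d = dh-hd$. Then $h$ plus the degree
operator commutes with $d$, and its generalized eigenspaces give $M$ a second grading.
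Counting generators according to that grading yields
\begin{equation} \label{eq:main}
v(q^{-1})^t B(q)\, v(q) = 1-q, \qquad v(1) = [L],
\end{equation}
where the vector $v$ and the matrix $B$ have entries in $\Z[q,q^{-1}]$. If a prime $p$
divided $[L]$, the left side of the first equation would be divisible by $(1-q)^2$
modulo $p$, which is impossible.

\subsection{Equivariant objects}
The argument just outlined does not use the general equivariance theorem
\cite[Theorem 1.10]{seidel12}. That theorem has predecessors due to Polishchuk and
To\"en, discussed in \cite{seidel12}. Its proof passes through families of modules, weak
actions, an obstruction theory for higher homotopies, and a strictification. In Section
\ref{sec:general} we replace all of these by a single mapping cone, and obtain:

\begin{theorem} \label{th:general}
Let $A$ be a dg algebra over $\C$ with a rational action of $\C^*$. Let $M$ be a dg module
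such that each $H^i(M)$ is finite-dimensional, and $\mathit{Hom}_{D(A)}(M,M[1]) = 0$. Then
$M$ is quasi-isomorphic to a dg module with a compatible rational $\C^*$-action.
\end{theorem}

Seidel's statement is the case where $A$ is proper and $M$ is also perfect and simple.
The closest precedent for our method is the theorem of Keller, Murfet and Van den Bergh
\cite{kmv} that rigid finitely generated modules over the completion of a graded algebra
are gradable. They lift the Euler derivation to the module and take generalized
eigenspaces. Lemma \ref{th:weights} and Theorem \ref{th:general} adapt their idea to dg
modules.

No result of \cite{seidel12} is used below. The facts we quote from Floer theory are
stated in Section \ref{sec:milnor}, and all of them enter into the original proof as well.

\section{Algebraic background} \label{sec:algebra}

\subsection{Finite modules}
Let $A$ be a finite-dimensional graded algebra over $\C$, concentrated in degrees
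divisible by $n$, and of the form
\begin{equation} \label{eq:basic}
A = \C e_1 \oplus \cdots \oplus \C e_m \oplus J.
\end{equation}
Here the $e_k$ are orthogonal idempotents of degree $0$ with sum $1$, and $J$ is a
nilpotent graded ideal. Give $A$ the zero differential, and put $P_k = e_kA$. For right dg
modules, $\homA(M,M')$ is the complex of $A$-linear maps, with differential
$f \mapsto df - (-1)^{|f|}fd$.

Call a dg module {\em finite} if it is a direct summand, in the strict sense, of one built
from the $P_k$ by finitely many shifts and mapping cones. A finite module $M$ is
finite-dimensional, it is projective as a graded module, and $H^*(\homA(M,-))$ computes
morphisms in the derived category $D(A)$. Indeed, these properties hold for $P_k$, and
they pass to shifts, cones and strict summands. Allowing summands in $D(A)$ instead gives
the usual notion of {\em perfect} module.

\begin{lemma} \label{th:finite}
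Every perfect module is quasi-isomorphic to a finite one.
\end{lemma}

\begin{proof}
The module is cut out of an iterated cone $C$ by an idempotent $[e] \in H^0(\homA(C,C))$.
As $C$ is finite-dimensional, we have a splitting of dg modules
$C = \mathrm{im}(e^l) \oplus \ker(e^l)$ for large $l$. On the first summand $[e]$ is an
invertible idempotent, hence the identity. On the second it is a nilpotent idempotent,
hence zero. So $\mathrm{im}(e^l)$ is the required module.
\end{proof}

\subsection{Weights}
Say that an element of $A$ has {\em weight} $w$ if its degree is $nw$. A {\em weighting}
of a dg module is a decomposition into subcomplexes $M = \bigoplus_{j \in \Z} M_j$, such
that $M_j a \subset M_{j+w}$ whenever $a$ has weight $w$. Each $P_k$ inherits a weighting
from $A$. The next lemma is the key step.

\begin{lemma} \label{th:weights}
A finite module $M$ with $H^1(\homA(M,M)) = 0$ admits a weighting.
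\end{lemma}

\begin{proof}
Because $A$ has zero differential, the differential $d$ of $M$ is $A$-linear. It is a
cocycle of degree $1$ in $\homA(M,M)$, so $d = dh-hd$ for an $A$-linear map $h$ of degree
$0$. The degree operator $Nx = |x|\,x$ satisfies $Nd-dN = d$. Hence $\nabla = (N+h)/n$
commutes with $d$, and its generalized eigenspaces are subcomplexes. For $a$ of weight $w$
and $\lambda \in \C$, we have
\[
(\nabla-\lambda-w)(xa) = \big((\nabla-\lambda)x\big)a,
\]
so multiplication by $a$ raises generalized eigenvalues by $w$. Let $M_j$ be the sum of
the generalized eigenspaces with $j \leq \mathrm{Re}(\lambda) < j+1$.
\end{proof}

For a finite-dimensional vector space $W$, graded by degree $i$ and weight $j$, write
$\chi_q(W) = \sum_{i,j} (-1)^i q^j \dim W^i_j$. Define an $m \times m$ matrix by
$B_{ij}(q) = \chi_q(e_jAe_i)$. Morphism complexes between weighted finite modules are
graded by weight. Their differentials preserve weight, and weights add under composition.

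\begin{lemma} \label{th:euler}
One can assign to each weighted finite module $M$ a vector $v_M \in \Z[q,q^{-1}]^m$, so
that $v_{P_k}$ is the $k$-th unit vector and
\begin{equation} \label{eq:euler}
\chi_q\big(H^*(\homA(M,M'))\big) = v_M(q^{-1})^t B(q)\, v_{M'}(q).
\end{equation}
\end{lemma}

\begin{proof}
Ignore the differential, and choose bigraded complements $W_k$ to $MJe_k$ in $Me_k$. The
multiplication map $\bigoplus_k W_k \otimes P_k \rightarrow M$ is an isomorphism modulo
$J$. It is onto because $J$ is nilpotent, and it splits because $M$ is projective. Its
kernel $K$ then satisfies $K = KJ$, hence vanishes. Set $v_M = (\chi_q(W_k))_k$. As
bigraded vector spaces,
\[
\homA(M,M') \cong \textstyle\bigoplus_{i,j} W_i^\vee \otimes W_j' \otimes e_jAe_i,
\]
and passing to cohomology does not change $\chi_q$.
\end{proof}

\section{The $(A_m)$ hypersurface and its algebra} \label{sec:milnor}

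\subsection{Symplectic geometry}
For odd $n$, the intersection form is nondegenerate only if $m$ is even. As in
\cite{seidel12}, we will reduce to that case by a well-known embedding.

\begin{lemma} \label{th:embed}
Every relatively compact open subset $U \subset Q_m^n$ embeds symplectically into
$Q_{m+1}^n$.
\end{lemma}

\begin{proof}
Take a smooth path of polynomials $p_t(y)$ with simple zeros, $0 \leq t \leq 1$, which
equals $ty^{m+2}+y^{m+1}-1$ for small $t$, has degree $m+2$ for all $t>0$, and ends at
$y^{m+2}-1$. The zero sets of $F_t = x_1^2+\cdots+x_n^2+p_t(y)$ are smooth, and lead from
$Q_m^n$ to $Q_{m+1}^n$. Symplectic parallel transport in this family moves points with
speed $|\partial_tp_t|/|dF_t|$. On $U$, it is defined up to some time $\delta>0$. For
$t \in [\delta,1]$ we have, along $F_t^{-1}(0)$,
\[
|dF_t|^2 = 4|x|^2 + |p_t'(y)|^2 \geq 4|p_t(y)| + |p_t'(y)|^2 \geq c\,(1+|y|)^{2m+2}
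\]
for some $c>0$. The speed is therefore $O(1+|y|)$, and transport continues up to $t = 1$.
\end{proof}

\subsection{The Fukaya category}
Let $Q = Q_m^n$ with $n \geq 3$. An object of $\mathit{Fuk}(Q)$ is a closed exact graded
Lagrangian submanifold, with a {\em Spin} structure and a flat complex vector bundle
$\rho$ of some rank $r$. Exactness and the existence of a grading are automatic when
$H^1(L;\C) = 0$. We use the following basic properties of Floer cohomology (see
\cite[Part II]{book}, and \cite[Section 2]{mw} for the setup with flat bundles).
\begin{itemize}
\item[(F1)] $\HF^*(L_0,L_1)$ has Euler characteristic $\epsilon\, r_0r_1\, [L_0]\cdot[L_1]$,
and vanishes if the submanifolds are disjoint.
\item[(F2)] If $L_0$ and $L_1$ differ at most in their flat bundles, and have underlying
submanifold $L$, then $\HF^*(L_0,L_1) \cong H^*(L;\mathit{Hom}(\rho_0,\rho_1))$.
\item[(F3)] (Poincar\'e duality) There are linear maps $\int_L: \HF^n(L,L) \rightarrow \C$
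such that $\int_{L_0} yx = \pm\int_{L_1} xy$ is a nondegenerate pairing between
$x \in \HF^i(L_0,L_1)$ and $y \in \HF^{n-i}(L_1,L_0)$.
\end{itemize}
We also use two facts about the graded Dehn twists $\tau_k$ along the $V_k$, valid for
every object $L$.
\begin{itemize}
\item[(F4)] $\tau_k(L)$ is isomorphic to the cone of the evaluation map
$\HF^*(V_k,L) \otimes V_k \rightarrow L$. This is \cite[Corollary 17.17]{book}; with flat
bundles, it is the case of \cite[Theorem 1.2]{mw} where the group is trivial.
\item[(F5)] $(\tau_1\cdots\tau_m)^{2m+2}(L)$ is Hamiltonian isotopic to $L[s]$, where
$s = 4m-(2m+2)n < 0$ \cite[Section 20a]{book}.
\end{itemize}

Grade the $V_k$ so that the one-dimensional space $\HF^*(V_k,V_{k+1})$ lies in degree $0$.
By (F3), $\HF^*(V_{k+1},V_k)$ then lies in degree $n$. So the algebra
\[
A = \textstyle\bigoplus_{i,j} \HF^*(V_i,V_j), \qquad e_jAe_i = \HF^*(V_i,V_j),
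\]
is concentrated in degrees $0$ and $n$. The following description is standard
\cite[Section 20]{book}, and we include the argument for completeness.

\begin{lemma} \label{th:modules}
$A$ is of the form \eqref{eq:basic}. To each object $L$ one can associate a finite
$A$-module $M_L$, with $M_{V_k} = P_k$, such that
$\HF^*(L_0,L_1) \cong H^*(\homA(M_{L_0},M_{L_1}))$ compatibly with composition.
\end{lemma}

\begin{proof}
For $a \in \HF^*(V_i,V_j)$ put $\|a\| = |a|+(j-i)n/2$. This is another grading of the
algebra $A$. The identities $e_k$ span the part of degree $0$, and the rest, which we call
$J$, lies in degrees $n/2$ and $n$. That proves \eqref{eq:basic}.

Take a strictly unital minimal model for the full $A_\infty$-subcategory formed by the
$V_k$. For $l \geq 3$, the operation $\mu^l$ vanishes if an input is an identity. If all
inputs lie in $J$, a nonzero output would have $\|\cdot\| \geq ln/2+2-l > n$, which is
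impossible. Hence the minimal model is just the graded algebra $A$.

By (F4) and (F5), there is a morphism $L \rightarrow L[s]$ whose cone is built from shifts
of the $V_k$. The morphism vanishes by (F2), as $s<0$. So $L$ is a summand of a shift of
that cone, and the $V_k$ split-generate. The Yoneda functor to $A$-modules is therefore
cohomologically full and faithful, with values in perfect modules \cite[Part I]{book}.
(Here we identify $A_\infty$-modules over $A$ with objects of $D(A)$, as in
\cite{keller}.) Now apply Lemma \ref{th:finite}.
\end{proof}

\section{Proofs of the main theorems} \label{sec:proofs}

\subsection{The $q$-selfintersection number}
Suppose that $n \geq 3$ is odd and $m$ is even. The nonzero entries of $B(q)$ are
\begin{equation}
B_{kk} = 1-q, \qquad B_{k,k+1} = 1, \qquad B_{k+1,k} = -q.
\end{equation}
Thus $B(-1)$ is symmetric and even, while $\det B(1) = 1$ because $m$ is even. Identify
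$H_n(Q;\Z)$ with $\Z^m$ using the basis $[V_k]$. Call an object $L$ {\em spherical} if
$\HF^*(L,L) \cong H^*(S^n;\C)$. In that case Lemma \ref{th:weights} provides a weighting
of $M_L$. Fix one, and let $v_L$ be the associated vector from Lemma \ref{th:euler}.

\begin{lemma} \label{th:identity}
If $L$ is spherical, with a flat bundle of rank $r$, then
\[
v_L(1) = r[L], \qquad v_L(q^{-1})^t B(q)\, v_L(q) = 1-q.
\]
\end{lemma}

\begin{proof}
By (F1), $B(1)$ is $\epsilon$ times the intersection matrix, and the Euler characteristic
of $\HF^*(V_k,L)$ is the $k$-th entry of $B(1)\,r[L]$. By \eqref{eq:euler}, it is also the
$k$-th entry of $B(1)\,v_L(1)$. As $B(1)$ is invertible, the first equation follows.

Since $M_L$ is not acyclic, there is a nonzero $x \in \HF^*(V_k,L)$ for some $k$. We take
it to be homogeneous for degree and weight. By (F3), there is a similarly homogeneous $y$
such that both $yx \in \HF^n(V_k,V_k)$ and $xy \in \HF^n(L,L)$ are nonzero. The two
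products have the same weight, and the first has weight $1$ by definition. Hence
$\HF^n(L,L)$ has weight $1$. The identity has weight $0$, so $\chi_q(\HF^*(L,L)) = 1-q$.
Now apply \eqref{eq:euler}.
\end{proof}

\begin{proposition} \label{th:spherical}
(i) For every spherical object $L$, the class $r[L]$ is primitive. In particular, $r = 1$.

(ii) If $L_0,L_1$ are spherical and $[L_0] \equiv [L_1] \bmod 2$, then
$\HF^*(L_0,L_1) \neq 0$.
\end{proposition}

\begin{proof}
(i) Suppose that a prime $p$ divides $r[L] = v_L(1)$. Then, over $\mathbb{F}_p[q,q^{-1}]$,
both $v_L(q)$ and $v_L(q^{-1})$ are divisible by $1-q$. By Lemma \ref{th:identity},
$(1-q)^2$ divides $1-q$ in that ring, which is false.

(ii) The vectors $u_i = v_{L_i}(-1)$ have square $2$ for the even form $B(-1)$, and
$u_i \equiv v_{L_i}(1) = [L_i] \bmod 2$. So $u_0^tB(-1)u_1 \neq 0$ by \eqref{eq:lattice}.
By \eqref{eq:euler}, this number is the value of $\chi_q(\HF^*(L_0,L_1))$ at $q = -1$.
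\end{proof}

\subsection{Geometric applications}
It remains to check that the proposition covers all cases.

\begin{proof}[Proof of Theorems \ref{th:primitive}--\ref{th:local}]
Even $n$ was treated in the introduction, so let $n \geq 3$ be odd. A counterexample to any
of the theorems consists of one or two compact submanifolds, possibly with a flat bundle,
and possibly with a relation $[L] = pc$ or $[L_0]-[L_1] = 2c$ in homology. The
submanifolds, and chains exhibiting the relation, lie in a relatively compact open set. By
Lemma \ref{th:embed}, a counterexample in $Q_m^n$ thus gives one in $Q_{m+1}^n$. We may
therefore assume that $m$ is even.

Every submanifold in the statements has $H^1(L;\C) = 0$, and so defines objects of
$\mathit{Fuk}(Q)$. In Theorem \ref{th:local}(ii), this holds because the trivial line
bundle is a summand of $\mathit{End}(\rho)$. By (F2), a rational homology sphere with any
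flat line bundle is spherical, and so is the object $(L,\rho)$ of Theorem
\ref{th:local}(ii).

Proposition \ref{th:spherical}(i) now gives Theorems \ref{th:primitive} and
\ref{th:local}(ii). Proposition \ref{th:spherical}(ii) and (F1) give Theorem
\ref{th:intersect}. For Theorem \ref{th:local}(i), apply Proposition
\ref{th:spherical}(ii) to the objects $(L,\C)$ and $(L,\rho)$, whose Floer cohomology is
$H^*(L;\rho)$.
\end{proof}

\section{Rigid modules in general} \label{sec:general}

This section proves Theorem \ref{th:general}, and is independent of the previous ones. A
rational $\C^*$-action on a dg algebra $A$ is the same as a decomposition into subcomplexes
$A = \bigoplus_{w \in \Z} A_w$ with $A_wA_{w'} \subset A_{w+w'}$. A compatible action on a
module is the same as a weighting, meaning a decomposition into subcomplexes $M_j$ with
$M_jA_w \subset M_{j+w}$.

\subsection{The infinitesimal action}
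Replace $M$ by a semifree resolution. Then $M = W \otimes A$ as a graded module, and
$H^1(\homA(M,M)) = 0$. Let $\nabla_0$ be multiplication by $w$ on $W \otimes A_w$. It
satisfies $\nabla_0(xa) = ((\nabla_0+w)x)a$ for $a \in A_w$. Since $da$ also lies in $A_w$,
the commutator $d\nabla_0-\nabla_0d$ is $A$-linear. It is a cocycle of degree $1$, hence
equals $dh-hd$ for an $A$-linear map $h$ of degree $0$. So $\nabla = \nabla_0-h$ is a chain
map, and
\begin{equation} \label{eq:leibniz}
(\nabla-w)(xa) = (\nabla x)a \qquad \text{for } a \in A_w.
\end{equation}

\subsection{Partial fractions}
As $M$ may be infinite-dimensional, it need not be the sum of the generalized eigenspaces
of $\nabla$. We take a derived version of that sum instead. Let $R$ be one of $\C[t]$,
$\C(t)$, or $T = \C(t)/\C[t]$. Make $R \otimes_\C M$ into a dg module, with differential
$1 \otimes d$ and
\[
(f(t) \otimes x)\,a = f(t-w) \otimes xa \qquad \text{for } a \in A_w.
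\]
By \eqref{eq:leibniz}, the chain endomorphism $t \otimes 1 - 1 \otimes \nabla$ of
$R \otimes M$ is $A$-linear. Let $K(R)$ be its mapping cone.

\begin{proof}[Proof of Theorem \ref{th:general}]
There is a short exact sequence of dg modules
\[
0 \rightarrow K(\C[t]) \longrightarrow K(\C(t)) \longrightarrow K(T) \rightarrow 0.
\]
On $\C[t] \otimes M$, the map $t-\nabla$ is injective. Its cokernel is identified with $M$
by $f \otimes x \mapsto f(\nabla)x$, which is $A$-linear by \eqref{eq:leibniz}. So
$K(\C[t])$ is quasi-isomorphic to $M$. On $\C(t) \otimes H^i(M)$, the map $t-\nabla$ is
invertible, because $H^i(M)$ is finite-dimensional and the determinant is a characteristic
polynomial. So $K(\C(t))$ is acyclic. It follows that $M$ is quasi-isomorphic to
$K(T)[-1]$.

By partial fractions, $T = \bigoplus_{j \in \Z} T_j$, where $T_j$ is spanned by the
$(t-\lambda)^{-l}$ with $l \geq 1$ and $j \leq \mathrm{Re}(\lambda) < j+1$. Multiplication
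by $t$ preserves $T_j$, and $f(t) \mapsto f(t-w)$ takes $T_j$ to $T_{j+w}$. The cones of
$t-\nabla$ on the complexes $T_j \otimes M$ therefore form a weighting of $K(T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} M.~Abouzaid and I.~Smith, \emph{Exact Lagrangians in plumbings},
Geom. Funct. Anal. \textbf{22} (2012), 785--831.

\bibitem{bdl} A.~Bapat, A.~Deopurkar and A.~Licata, \emph{Spherical objects and stability
conditions on 2-Calabi--Yau quiver categories}, arXiv:2108.09155.

\bibitem{hw} W.~Hara and M.~Wemyss, \emph{Spherical objects in dimensions two and three},
J. Eur. Math. Soc. \textbf{28} (2026), 1771--1808.

\bibitem{iuu} A.~Ishii, K.~Ueda and H.~Uehara, \emph{Stability conditions on
$A_n$-singularities}, J. Differential Geom. \textbf{84} (2010), 87--126.

\bibitem{keller} B.~Keller, \emph{Introduction to $A$-infinity algebras and modules},
Homology Homotopy Appl. \textbf{3} (2001), 1--35.

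\bibitem{kmv} B.~Keller, D.~Murfet and M.~Van den Bergh, \emph{On two examples by Iyama and
Yoshino}, Compos. Math. \textbf{147} (2011), 591--612; arXiv:0803.0720.

\bibitem{ks} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group
actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem{mw} C.~Y.~Mak and W.~Wu, \emph{Dehn twists and Lagrangian spherical manifolds},
Selecta Math. \textbf{25} (2019); numbering as in arXiv:1810.06533.

\bibitem{book} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory},
European Math. Soc., 2008.

\bibitem{seidel12} P.~Seidel, \emph{Lagrangian homology spheres in $(A_m)$ Milnor fibres via
$\C^*$-equivariant $A_\infty$-modules}, Geom. Topol. \textbf{16} (2012), 2343--2389;
arXiv:1202.1955.

\bibitem{seidel14} P.~Seidel, \emph{Disjoinable Lagrangian spheres and dilations},
Invent. Math. \textbf{197} (2014), 299--359; arXiv:1307.4819.

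\bibitem{seidel15} P.~Seidel, \emph{Picard--Lefschetz theory and dilating $\C^*$-actions},
J. Topol. \textbf{8} (2015), 1167--1201; arXiv:1403.7571.

\bibitem{lectures} P.~Seidel, \emph{Lectures on categorical dynamics and symplectic
topology}, draft lecture notes, MIT, version 0.2.

\bibitem{ss} P.~Seidel and J.~Solomon, \emph{Symplectic cohomology and $q$-intersection
numbers}, Geom. Funct. Anal. \textbf{22} (2012), 443--477.

\end{thebibliography}

\end{document}
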